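\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title{The complexity of abelian link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of computing the multivariable signature and Alexander polynomial from a diagram with $n$ crossings and $\mu$ colors. Deciding whether the signature function is non-zero is complete for the existential theory of the reals, even for boundary links, and a single coefficient of the Alexander polynomial is $\#\mathrm P$-hard. Both problems take time $n^{O(\mu)}$, which is optimal under the exponential time hypothesis. In contrast, one value of the signature takes $O(n^{1.19})$ arithmetic operations, and the one-variable Alexander polynomial takes $O(n^{1.69})$. As a corollary, we find non-slice links whose signature vanishes at all roots of unity up to a doubly exponential order.
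\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to find out how much work it takes to extract the abelian invariants of a link from one of its diagrams. The natural setting is that of \emph{$\mu$-colored links}, i.e.\ oriented links in $S^3$ with a surjective map from the set of components to a set of $\mu$ colors. One color gives ordinary oriented links. When we speak of a \emph{$\mu$-component link}, every component has its own color.

The invariants in question are the multivariable \emph{signature} and \emph{nullity}
\[
\sigma_L,\eta_L\colon\T^\mu_*:=(S^1\setminus\{1\})^\mu\longrightarrow\Z\,,
\]
and the multivariable Alexander polynomial, normalized as the \emph{Conway function} $\nabla_L$. Their definitions are recalled in Section~\ref{sec:back}. Cimasoni, Ferretti and Liu~\cite{CFL} showed that they can be read from matrices of size $n$, assembled from the $n$ crossings of a diagram. This supports the common view that abelian invariants are easy to compute. We will see that the view is correct, in a strong sense, for each single value of these functions, and wrong for the functions as a whole.

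We use the following terminology.

\begin{definition}
The number $\kappa>2$ is any exponent such that two $m\times m$ matrices over a field can be multiplied with $O(m^\kappa)$ operations; one may take $\kappa=2.373$. The notation $\widetilde O$ hides logarithmic factors.

The class $\ER$ consists of the decision problems that reduce in polynomial time to the existence of a real solution to a system of integer polynomial equations and inequalities. It contains NP and is contained in PSPACE~\cite{Can}.

The \emph{exponential time hypothesis} (ETH) asserts that for some $c>0$, the satisfiability of $3$-CNF formulas in $m$ variables cannot be decided in time $O(2^{cm})$.
\end{definition}

Our main result is the following.

\begin{thm}\label{thm}
Let the input be a connected $\mu$-colored diagram with $n\ge2$ crossings, representing a link~$L$.
\begin{enumerate}
\item For a given $\omega\in\T^\mu_*$, the integers $\sigma_L(\omega)$ and $\eta_L(\omega)$ can be computed with $O(n^{\kappa/2})$ arithmetic operations and sign tests. Conversely, any symmetric $N\times N$ matrix with entries $0,\pm1$ can be turned in $O(N^2)$ steps into a $1$-colored diagram with $O(N^2)$ crossings and the same signature and nullity.

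\item Deciding whether $\sigma_L$ takes a non-zero value is $\ER$-complete. It can be done in time $n^{O(\mu)}$. Assuming ETH, it cannot be done in time $f(\mu)n^{o(\mu)}$ for any computable function~$f$. Both lower bounds hold for $\mu$-component boundary links whose signature is promised either to vanish identically or to equal $2$ on a non-empty open set.

\item For fixed $\mu$ and any field $\F$, the Laurent polynomial $\pm(t_1-t_1^{-1})\nabla_L$, with coefficients reduced to $\F$, can be computed with $\widetilde O(n^{\mu+(\kappa-1)/2})$ operations in $\F$. If $\mu$ is not fixed, then computing the absolute value of a given coefficient of $\nabla_L$ is $\#\mathrm P$-hard, even for $\mu$-component links. Assuming ETH, it cannot be done in time $f(\mu)n^{o(\mu)}$.
\end{enumerate}
\end{thm}

Some comments may help to interpret this statement.

\begin{rems}
\begin{enumerate}
\item In the first point, $\omega_j=e^{i\theta_j}$ with $0<\theta_j<2\pi$ is specified by $\cos(\theta_j/2)$ and $\sin(\theta_j/2)$. The converse shows that an algorithm of cost $O(n^\alpha)$ for the classical link signature gives one of cost $O(N^{2\alpha})$ for dense matrices with entries $0,\pm 1$. Lowering the exponent $\kappa/2$ therefore means beating matrix multiplication for that problem.

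\item Knottedness and unknottedness both admit certificates that can be checked in polynomial time~\cite{Lac,HLP}. By the second point, the non-vanishing of the signature admits no such certificate unless $\mathrm{NP}=\ER$.

\item For $\mu=1$, the third point computes the Alexander polynomial with $\widetilde O(n^{(\kappa+1)/2})$ operations, which is subquadratic. For every fixed $\mu$, the polynomial has $O(n^\mu)$ coefficients, and the cost exceeds this bound by a factor $O(n^{0.69})$.
\end{enumerate}
\end{rems}

The lower bounds come from a construction which writes an arbitrary arithmetic formula into the invariants of a link of polynomial size (Proposition~\ref{prop:real}). Here is its simplest instance.

\begin{ex}
Take the formula consisting of a single variable, index the colors by $0$ and $1$, and set $\rho=|1-\omega_0|^2$. The construction gives a $2$-component boundary link with
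\[
\sigma_L(\omega_0,\omega_1)=1+\sign\big(2\rho^3\Re(\omega_1)-(2\rho-1)^2\big)\,.
\]
This function vanishes wherever $\Re(\omega_1)<0$. Along $\rho=1/2$, it equals $2$ exactly when $\Re(\omega_1)>0$. In general, $\Re(\omega_1)$ is replaced by the real part of the formula.
\end{ex}

In practice, one obstructs sliceness by evaluating $\sigma_L$ at roots of unity of small prime power order. The proof of Theorem~\ref{thm} shows, without any hypothesis from complexity theory, how badly this can fail.

\begin{cor}\label{cor}
For every $\ell\ge1$, there is an $(\ell+2)$-component boundary link $L$ with a diagram of $\ell^{O(1)}$ crossings, such that:
\begin{enumerate}
\item $\sigma_L=2$ on a non-empty open set, so that $L$ is not topologically slice;
\item $\sigma_L(\omega)=0$ for every $\omega$ of finite order at most $2^{2^{\ell-1}}$.
\end{enumerate}
\end{cor}

We now turn to earlier work. Hardness results for link polynomials go back to Jaeger, Vertigan and Welsh~\cite{JVW}, who treated the Jones polynomial; see~\cite{KS,Li} for recent work on Khovanov homology and on quantum invariants. On the abelian side, Friedl, Kausik and Quintanilha~\cite{FKQ} gave an algorithm for generalized Seifert matrices, and~\cite{CFL} extended Kashaev's matrix~\cite{Kas} to colored links. Both reduce the invariants to linear algebra over a polynomial ring, and leave open the cost of that linear algebra. We know of no earlier hardness result for the multivariable signature.

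Our two algorithms are forms of nested dissection~\cite{LRT}, which Alon and Yuster~\cite{AY} extended to ranks and determinants over arbitrary fields. The decomposition in Lemma~\ref{lem:tree} is in the style of Bhatt and Leighton~\cite{BL}. Computing link signatures by cutting a diagram into tangles was proposed by Bar-Natan and Liu~\cite{BN}. The upper bound in the first point should thus be seen as an adaptation of known methods. For the Alexander polynomial, evaluation and interpolation combined with these methods gives the exponent $1+\kappa/2>2$. We save a factor $\sqrt n$ by using minimal kernel bases~\cite{ZLS}.

The lower bounds use the realization of Seifert matrices by boundary links~\cite{Ko}, together with Valiant's idea of writing a formula as a determinant~\cite{Val}. Repeated squaring as a way of turning equations into one strict inequality appears in the work of Schaefer and \v Stefankovi\v c~\cite{SS}.

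\medskip

Section~\ref{sec:back} gathers the material that we need on Seifert matrices, on the diagrammatic formulas and on algebraic algorithms. Section~\ref{sec:proof} contains the proofs. The two algorithms are given in Sections~\ref{sub:sign} and~\ref{sub:Conway}, and the construction of links in Section~\ref{sub:real}. Section~\ref{sub:hard} completes the proofs of Theorem~\ref{thm} and Corollary~\ref{cor}. Section~\ref{sub:limits} discusses the limits of these results.

\section{Background}\label{sec:back}

This section only recalls known results, in the form in which they will be used.

\subsection{Generalized Seifert matrices}

A \emph{C-complex} for a colored link $L$ is a union $S=\bigcup_iS_i$ of Seifert surfaces, one for each color, which meet only in clasps and have no triple points. For each $\varepsilon\in\{\pm1\}^\mu$, pushing cycles off $S_i$ in the normal direction $\varepsilon_i$ defines a matrix $A^\varepsilon=(\lk(x^\varepsilon,y))$ on a basis of $H_1(S)$. By definition~\cite{CF}, $\sigma_L(\omega)$ is the signature of the Hermitian matrix
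\begin{equation}\label{eq:H}
\widehat H(\omega)=\prod_i|1-\omega_i|^{-2}\sum_\varepsilon\Big(\prod_i(1-\ov\omega_i^{\,\varepsilon_i})\Big)A^\varepsilon\,,
\end{equation}
where we have included a positive factor for convenience. If $S$ is connected, $\eta_L(\omega)$ is the nullity of this matrix.

Put $z_i=t_i-t_i^{-1}$, and substitute $\omega_i=t_i^{-2}$ and $\ov\omega_i=t_i^2$, so that $|1-\omega_i|^2=-z_i^2$. If $S$ is connected and $b$ is the rank of $H_1(S)$, then the formula of~\cite{Cim} reads
\begin{equation}\label{eq:Conway}
\nabla_L=\pm\prod_iz_i^{\,\chi_i-1+b}\cdot\det\widehat H\,,
\end{equation}
where $\chi_i$ is the Euler characteristic of $\bigcup_{j\ne i}S_j$. (See~\cite[Sections 2.3 and 3.2]{CFL} for the change of variables.)

The integer $\sigma_L(\omega)$ is invariant under topological concordance if $\omega$ is not a zero of any integer Laurent polynomial $f$ with $f(1,\dots,1)=\pm1$~\cite{CNT}. This applies to all points whose order is a power of $2$, and these are dense in $\T^\mu_*$.

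\subsection{The matrices of a colored diagram}\label{sub:CFL}

Let $D$ be a connected colored diagram with $n$ crossings. Discard two regions which are adjacent along a strand of color $1$. From now on, \emph{region} means one of the remaining $n$ regions. We use the following two results of~\cite{CFL}.

First, write $c_j=\cos(\theta_j/2)$ and $s_j=\sin(\theta_j/2)>0$. There is a real symmetric matrix $\tau=\sum_v\tau_v$, indexed by the regions, such that
\begin{equation}\label{eq:CFL}
\sigma_L(\omega)=\tfrac12(\sign\tau-w)\qquad\text{and}\qquad\eta_L(\omega)=\tfrac12\nul\tau\,.
\end{equation}
Here $w$ is the sum of the signs of the monochromatic crossings, and the sum defining $\tau$ runs over all crossings. The matrix $\tau_v$ is supported on the regions incident to $v$. If the strands at $v$ have colors $j$ and $k$, then the entries of $s_js_k\tau_v$ are explicit integer polynomials of degree at most $2$ in $c_j,c_k,s_j,s_k$.

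Second, there is a matrix $K$, with rows indexed by crossings and columns by regions, such that
\begin{equation}\label{eq:K}
\det K=\pm(t_1-t_1^{-1})\nabla_L\,.
\end{equation}
The row of $v$ is supported on the regions incident to $v$. Each corner at $v$ contributes to it one of the four monomials $t_j^{\pm1/2}t_k^{\pm1/2}$. As explained in~\cite{CFL}, this multivariable form of Kauffman's model was first obtained by Zibrowius.

\subsection{Algebraic algorithms}\label{sub:alg}

Kernels, inverses, and orthogonal bases of symmetric bilinear forms can be computed in dimension $m$ with $O(m^\kappa)$ operations~\cite[Chapter 16]{BCS}.

For polynomial matrices we need some notation. Given $d=(d_1,\dots,d_m)\in\Z_{\ge0}^m$, the \emph{$d$-degree} of a row $z\in\F[X]^m$ is $e=\max_i(\deg z_i+d_i)$. Its \emph{leading row} consists of the coefficients of $X^{e-d_i}$ in $z_i$. A matrix is \emph{$d$-reduced} if its leading rows are linearly independent.

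\begin{lem}[\cite{ZLS,LNZ}]\label{lem:poly}
Let $(F_1\mid F_2)$ be a matrix over $\F[X]$ with $m$ rows, where $F_1$ has at most $m$ columns. Suppose that all dimensions are at most $M$, that the $i$-th row has degree at most $d_i$, and that $\sum_id_i\le\Sigma$. With $\widetilde O(M^{\kappa-1}(\Sigma+M))$ operations in $\F$, one can compute a $d$-reduced basis $Z$ of the left kernel of $F_1$, and the product $ZF_2$. The $d$-degrees of the rows of $Z$ add up to at most $\Sigma$.

Within the same bound, one can compute the determinant of a matrix of size at most $M$ whose row degrees add up to at most $\Sigma$.
\end{lem}

Finally, we use four facts from complexity theory and real algebraic geometry.
\begin{enumerate}[label=(\Alph*)]
\item It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[\frac12,2]$~\cite{AAM}.

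\item Let $F$ be an integer polynomial of degree at most $4$ which is positive on a cube $[-1,1]^r$. Then $F\ge2^{-2^\ell}$ on this cube, for an explicit integer $\ell$ which is polynomially bounded in $r$ and in the bit size of $F$~\cite{JPT}.

\item Given $s$ integer polynomials in $r$ variables, of degree at most $d$ and with coefficients of bit size at most $h$, the sign vectors that they take on $\R^r$ can be listed in time $(sd)^{O(r)}h^{O(1)}$~\cite[Chapter 13]{BPR}.

\item Counting the cliques of a given size $q$ in a graph with $m$ vertices is $\#\mathrm P$-hard~\cite{Val2}. Assuming ETH, their existence cannot be decided in time $f(q)m^{o(q)}$~\cite{CHKX}.
\end{enumerate}

\section{Proofs of the main results}\label{sec:proof}

We begin with the algorithms, which exploit the planarity of the diagram. We then construct the links that give the lower bounds.

\subsection{Signatures and nullities}\label{sub:sign}

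Let $T$ be a set of crossings of $D$. We write $I(T)$ for the set of regions all of whose incident crossings lie in $T$, and $\partial T$ for the set of regions incident both to $T$ and to its complement.

\begin{lem}\label{lem:tree}
In $O(n\log^2n)$ steps, one can build a binary tree of sets of crossings with the following properties. The root is the set of all crossings, the leaves are singletons, and each inner node is the disjoint union of its two children. A node $T$ at depth $j$ satisfies $|T|\le n_j:=2n/2^j$ and $|\partial T|=O(\sqrt{n_j})$.
\end{lem}

\begin{proof}
Let $e(T)$ be the number of edges of $D$ with exactly one end in $T$. Since $D$ is connected, the boundary of each region is a closed walk. A region in $\partial T$ is therefore adjacent to one of these edges, and $|\partial T|\le2e(T)$.

Suppose $m=|T|\ge2$. The planar separator theorem~\cite{LT} splits $T$ in linear time into sets $A,B,C$ with $|A|,|B|\le2m/3$ and $|C|\le\sqrt{8m}$, and with no edge between $A$ and $B$. Order $A$ and $B$ recursively, and list $A$, then $B$, then $C$. This takes $O(m\log m)$ steps. All degrees are at most $4$, so the number of edges joining an initial segment to the rest of $T$ is at most $\sum_{i\ge0}4\sqrt{8(2/3)^im}=O(\sqrt m)$.

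Give each crossing of $T$ as weight the number of its edges leaving $T$. Consider the $m$ cyclic intervals of length $\lfloor m/2\rfloor$ in our order. Their average weight is within $2$ of $e(T)/2$, and consecutive ones differ in weight by at most $4$. One of them therefore has weight within $6$ of $e(T)/2$. Take this interval and its complement as the children of $T$. Each child $T'$ satisfies
\[
|T'|\le\lceil m/2\rceil\qquad\text{and}\qquad e(T')\le e(T)/2+c\sqrt m
\]
for an absolute constant $c$. The first inequality gives $|T|\le\lceil n/2^j\rceil\le n_j$ at depth $j$. The second gives $e(T)\le C\sqrt{n_j}$ by induction, as soon as $C/2+c\le C/\sqrt2$.
\end{proof}

We can now establish the first point of Theorem~\ref{thm}.

\begin{prop}\label{prop:point}
The integers $\sigma_L(\omega)$ and $\eta_L(\omega)$ can be computed with $O(n^{\kappa/2})$ arithmetic operations and sign tests. Conversely, given a symmetric $N\times N$ matrix $M$ with entries $0,\pm1$, one can write down in $O(N^2)$ steps a diagram with $O(N^2)$ crossings of an oriented link with $\sigma_L(-1)=\sign M$ and $\eta_L(-1)=\nul M$.
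\end{prop}

\begin{proof}
For a node $T$, let $V_T$ be the space of real functions on $I(T)\cup\partial T$, equipped with the form $\sum_{v\in T}\tau_v$. Going up the tree, we construct an orthogonal splitting
\[
V_T=E_T\oplus Q_T\,,\qquad\dim Q_T\le2|\partial T|\,,
\]
such that the elements of $E_T$ vanish on $\partial T$. We store only the signature and nullity of $E_T$, a Gram matrix of $Q_T$, and the restriction map $Q_T\to\R^{\partial T}$.

Let $T$ have children $T'$ and $T''$. An element of $V_T$ is a pair of elements of $V_{T'}$ and $V_{T''}$ which agree on $\partial T'\cap\partial T''$. Hence $V_T$ is the orthogonal sum $E_{T'}\oplus E_{T''}\oplus Q$, where $Q$ consists of the pairs in $Q_{T'}\oplus Q_{T''}$ which agree there. At a leaf, we start instead from $Q=V_T$.

Let $W\subset Q$ be the subspace of elements vanishing on $\partial T$. Write $W=W_1\oplus W_0$, where $W_0$ is the radical of the form on $W$. Let $Q'$ be the orthogonal complement of $W_1$ in $Q$. Then $Q'\cap W=W_0$, so $\dim(Q'/W_0)\le|\partial T|$. Let $W_{00}\subset W_0$ be the subspace orthogonal to all of $Q'$. The form embeds $W_0/W_{00}$ in the dual of $Q'/W_0$, so $\dim(Q'/W_{00})\le2|\partial T|$. We let $Q_T$ be a complement of $W_{00}$ in $Q'$, and set
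\[
E_T=E_{T'}\oplus E_{T''}\oplus W_1\oplus W_{00}\,.
\]

At depth $j$, this is linear algebra in dimension $O(\sqrt{n_j})$. The total cost is $O(\sum_j2^jn_j^{\kappa/2})$, which is $O(n^{\kappa/2})$ because $\kappa>2$. At the root, $\partial T$ is empty and $E_T=V_T$. We thus obtain the signature and nullity of $\tau$, and conclude by~\eqref{eq:CFL}.

For the converse, draw the closure of the full twist on $N$ strands, in which any two components cross exactly twice. Choose the signs of these crossings so that the linking numbers are the off-diagonal entries of $M$. Thicken the components to annuli, with framings given by the diagonal of $M$. Join consecutive annuli by bands in the part of the diagram which has no crossings. The result is a connected Seifert surface with Seifert matrix $M$, whose boundary has $O(N^2)$ crossings. For this surface, $\widehat H(-1)=M$.
\end{proof}

\subsection{The Conway function}\label{sub:Conway}

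We next prove the upper bound in the third point of Theorem~\ref{thm}. The point is to eliminate regions in such a way that the \emph{sum} of the degrees of the remaining rows never increases.

\begin{prop}\label{prop:Conway}
For fixed $\mu$, the polynomial $\det K$ can be computed up to sign with $\widetilde O(n^{\mu+(\kappa-1)/2})$ operations in $\F$.
\end{prop}

\begin{proof}
Multiply the row of each crossing by $t_j^{1/2}t_k^{1/2}$. The determinant becomes a polynomial of degree at most $2n$ in each variable, so no information is lost by substituting $t_j=X^{(2n+1)^{j-1}}$. We now have a matrix over $\F[X]$ whose entries have degree at most $\delta=2(2n+1)^{\mu-1}$.

We go up the tree of Lemma~\ref{lem:tree}, shrinking this square matrix and recording the factors by which its determinant changes. After a node $T$ has been treated, the following will hold.
\begin{itemize}
\item The columns in $I(T)$ have been deleted.
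\item The rows of the crossings in $T$ have been replaced by at most $|\partial T|$ rows, supported on $\partial T$.
\item These rows come with degree bounds whose sum is at most $\delta|T|$.
\end{itemize}

To treat $T$, stack the rows belonging to its children, or take the original row if $T$ is a leaf. This gives a matrix $(F_1\mid F_2)$ with, say, $m$ rows and degree bounds $d=(d_1,\dots,d_m)$. Here $F_1$ consists of the $p$ surviving columns in $I(T)$, and $F_2$ of the columns in $\partial T$. All other rows of the current matrix vanish on the columns of $F_1$.

If $p>m$ or $m>p+|\partial T|$, the determinant is zero and we stop. Otherwise, compute the kernel basis $Z$ of Lemma~\ref{lem:poly}. If $Z$ has more than $m-p$ rows, then the columns of $F_1$ are dependent and the determinant is again zero.

In the remaining case, choose a set $J$ of $m-p$ columns on which the leading rows of $Z$ are independent. The square submatrix $Z_J$ then has non-zero determinant. Let $G$ consist of the $p$ rows of $F_1$ with index outside $J$. Multiply our $m$ rows on the left by the square matrix formed by the unit rows with index outside $J$ and by $Z$. This matrix has determinant $\pm\det Z_J$, and the product is
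\[
\begin{pmatrix}G&*\\0&ZF_2\end{pmatrix}.
\]
Hence we may delete the columns of $F_1$, replace the $m$ rows by $ZF_2$, and record the factor $\det G/\det Z_J$. The degree of a row of $ZF_2$ is at most the $d$-degree of the corresponding row of $Z$. By Lemma~\ref{lem:poly}, these add up to at most $\delta|T|$. The three properties above follow.

At depth $j$, all dimensions are $O(\sqrt{n_j})$. The rows of $G$, and those of $Z_J$, have total degree at most $\delta n_j$. The node therefore costs $\widetilde O(\delta n_j^{(\kappa+1)/2})$ operations, and the whole tree costs $\widetilde O(\delta n^{(\kappa+1)/2})$.

After the root, the matrix is empty, and the determinant is the product of the recorded factors up to sign. Their numerators and denominators have total degree $O(\delta n\log n)$. Multiplying and dividing them takes $\widetilde O(\delta n)$ further operations.
\end{proof}

\subsection{Links with prescribed invariants}\label{sub:real}

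A \emph{program} of length $\lambda\ge1$ is a directed graph whose vertices lie in layers $0,\dots,\lambda$, with a single source in the first layer and a single sink in the last. Each edge goes from one layer to the next, and is labelled by $\pm1$ or by one of $T_1^{\pm1},\dots,T_k^{\pm1}$. Multiple edges are allowed. The program computes the Laurent polynomial $p$ obtained by summing, over all paths from source to sink, the products of the labels. We write $\ov p$ for the image of $p$ under $T_j\mapsto T_j^{-1}$.

A formula built from $s$ such labels by sums and products gives a program of length at most $s$ with $O(s^2)$ edges. Indeed, for a product one concatenates two programs. For a sum, one pads the shorter program with edges labelled $1$ and identifies the sources and the sinks. Note also that an integer with $h$ binary digits has a formula of size $O(h)$.

\begin{prop}\label{prop:real}
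Given a program of length $\lambda$ computing $p\in\Z[T_1^{\pm1},\dots,T_k^{\pm1}]$, with $k\ge1$, set
\[
P=\rho^{\lambda+2}\,(p+\ov p)(\omega_1,\dots,\omega_k)-(2\rho-1)^2\,,\qquad\rho=|1-\omega_0|^2\,.
\]
In polynomial time, one can construct connected diagrams of a $(k+1)$-component boundary link $L$ and of a $(k+1)$-component link $L'$ such that
\[
\sigma_L(\omega_0,\dots,\omega_k)=1+\sign P\qquad\text{and}\qquad\nabla_{L'}=\pm z_0^{k-1}P\,.
\]
In the second formula, $\omega_i=t_i^{-2}$ and $\rho=-z_0^2$.
\end{prop}

\begin{proof}
We first encode $P$ in a Hermitian matrix, and then realize this matrix by surfaces.

Add an isolated vertex $o$ to the program, and let $\Gamma$ be the weighted adjacency matrix at $T_j=\omega_j$. Let $\alpha$ be the sum of the unit vectors of the sink and of $o$. Let $\beta$ be the unit vector of the source minus twice that of $o$. Define Hermitian matrices, of size $N$ say, by
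\[
J=\begin{pmatrix}0&I&0\\I&0&0\\0&0&-1\end{pmatrix},\qquad
H=\begin{pmatrix}0&-\Gamma&\alpha\\-\Gamma^*&0&-\beta\\\alpha^\tr&-\beta^\tr&4\end{pmatrix},\qquad M=J+\rho H\,.
\]
The matrix $B=I-\rho\Gamma$ is unipotent. Since all paths from source to sink have length $\lambda$, we have $\beta^\tr B^{-1}\alpha=\rho^\lambda p-2$. The upper left block $\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$ of $M$ has signature $0$ and determinant $\pm1$. Its Schur complement is the scalar
\[
4\rho-1+\rho^2\big(\beta^\tr B^{-1}\alpha+\ov{\beta^\tr B^{-1}\alpha}\big)=P\,.
\]
Therefore
\begin{equation}\label{eq:M}
\sign M=\sign P\qquad\text{and}\qquad\det M=\pm P\,.
\end{equation}

Let $r$ run over the edges whose label is not constant, and let $j(r)$ be the index of the variable on $r$. We can write
\begin{equation}\label{eq:pencil}
H=H_1+\sum_r\Big((\omega_{j(r)}-1)\,w_rv_r^\tr+(\ov\omega_{j(r)}-1)\,v_rw_r^\tr\Big)\,,
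\end{equation}
where $H_1$ is the symmetric integer matrix obtained by setting all variables to $1$, and $v_r,w_r$ are unit vectors up to sign.

Consider a lattice whose basis is grouped in pairs. There are $N$ pairs $(e_a,f_a)$ of color $0$, and one pair $(g_r,h_r)$ of color $j(r)$ for each $r$. Let $\mathcal N$ be the matrix with entry $1$ at the positions $(e_a,f_a)$ and $(g_r,h_r)$, and $0$ elsewhere. Let $\Lambda$ be the symmetric matrix whose only non-zero blocks, up to transposition, are
\[
\Lambda_{ee}=H_1\,,\qquad\Lambda_{ff}=-J\,,\qquad\Lambda_{eg_r}=v_r\,,\qquad\Lambda_{eh_r}=w_r\,.
\]

Take $k+1$ disjoint discs, one for each color. For each pair, attach two interlaced bands to the disc of its color, in such a way that the matrix $(\lk(x^+,y))$ of the cores is $\mathcal N$. Hooking one band around another adds $\pm1$ to the two corresponding entries, and a full twist adds $\pm1$ to a diagonal entry. In both cases the sign can be chosen, and no other entry changes. After at most $\sum|\Lambda_{xy}|$ such moves, we obtain disjoint surfaces $S_0,\dots,S_k$, each with connected boundary, whose matrix is $\Lambda+\mathcal N$. Their boundary is the link~$L$.

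Next, for each $j\ge1$, push a finger from the disc of $S_0$ to form one clasp with the disc of $S_j$. This gives a connected C-complex $S'$, and we let $L'$ be its boundary. All hooks and fingers can be drawn along straight segments, passing over whatever they meet. The diagrams thus have polynomial size, and Reidemeister II moves make them connected.

The clasps of $S'$ form a tree, so $H_1(S')=\bigoplus_iH_1(S_i)$, and the two C-complexes have the same matrices $A^\varepsilon$. Between different colors, $A^\varepsilon$ agrees with $\Lambda$. On the block of color $i$, it equals $\Lambda+\mathcal N$ if $\varepsilon_i=1$, and $\Lambda+\mathcal N^\tr$ if $\varepsilon_i=-1$. Using $(1-\omega)^{-1}+(1-\ov\omega)^{-1}=1$ in~\eqref{eq:H}, we find that $\widehat H$ is obtained from $\Lambda$ by adding, on each pair of color $i$, the block
\[
Z_i=\begin{pmatrix}0&(1-\omega_i)^{-1}\\(1-\ov\omega_i)^{-1}&0\end{pmatrix},\qquad\text{with inverse}\quad
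Z_i^{-1}=\begin{pmatrix}0&1-\ov\omega_i\\1-\omega_i&0\end{pmatrix}.
\]

The restriction of $\widehat H$ to the vectors $f_a,g_r,h_r$ is $(-J)\oplus\bigoplus_rZ_{j(r)}$. It is invertible, and its signature is $1$. Since $J^{-1}=J$, its Schur complement is
\[
H_1+\rho^{-1}J-\sum_r\Big((1-\ov\omega_{j(r)})\,v_rw_r^\tr+(1-\omega_{j(r)})\,w_rv_r^\tr\Big)=\rho^{-1}M\,,
\]
by~\eqref{eq:pencil}. Together with~\eqref{eq:M}, this gives $\sigma_L=1+\sign P$.

The same computation gives $\det\widehat H=\pm P\prod_iz_i^{-b_i}$, where $b_i$ is the rank of $H_1(S_i)$. In~\eqref{eq:Conway}, the union of the surfaces other than $S_i$ has first Betti number $b-b_i$. It has $k$ components if $i=0$, and is connected otherwise. The exponent $\chi_i-1+b-b_i$ of $z_i$ is therefore $k-1$ for $i=0$, and $0$ for $i\ge1$.
\end{proof}

Suppose that $p=\ov p$, so that $p$ is real on $\T^k_*$. We will use two immediate consequences of Proposition~\ref{prop:real}.
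\begin{enumerate}[label=(\alph*)]
\item If $p(\omega_1,\dots,\omega_k)<0$, then $\sigma_L(\omega_0,\dots,\omega_k)=0$ for every $\omega_0$.
\item If $p$ is positive somewhere, then $\sigma_L=2$ on a non-empty open set. (Choose $\omega_0$ with $\rho=1/2$.)
\end{enumerate}

\subsection{The invariants as functions}\label{sub:hard}

To apply (a) and (b), we need to replace a system of equations by a single strict inequality. This is the role of the next lemma.

\begin{lem}\label{lem:square}
For $\ell\ge1$ and $y_0,\dots,y_\ell\in(0,\frac14]$, let
\[
g_\ell(y)=\tfrac14y_\ell^2-\sum_{j=0}^{\ell-1}(y_{j+1}-y_j^2)^2\,.
\]
Then $g_\ell$ takes a positive value. Moreover, $g_\ell(y)\ge0$ implies $2y_\ell\le2^{-2^\ell}$.
\end{lem}

\begin{proof}
The first claim follows by taking $y_{j+1}=y_j^2$ for all $j$. For the second, $g_\ell(y)\ge0$ implies $y_j^2\ge y_{j+1}-y_\ell/2$ for all $j<\ell$. If $y_{j+1}\ge y_\ell$, this gives $y_j^2\ge y_{j+1}/2$, and then $y_j\ge y_{j+1}\ge y_\ell$ because $y_{j+1}\le\frac12$. By descending induction, $2y_{j+1}\le(2y_j)^2$ for all $j<\ell$. Hence $2y_\ell\le(2y_0)^{2^\ell}\le2^{-2^\ell}$.
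\end{proof}

The following proposition is the second point of Theorem~\ref{thm}.

\begin{prop}\label{prop:ER}
Deciding whether $\sigma_L$ takes a non-zero value lies in $\ER$, and can be done in time $n^{O(\mu)}$. For $\mu$-component boundary links, distinguishing the case $\sigma_L\equiv0$ from the case where $\sigma_L=2$ on a non-empty open set is $\ER$-hard. Assuming ETH, it cannot be done in time $f(\mu)n^{o(\mu)}$.
\end{prop}

\begin{proof}
We start with the upper bounds. Let $\tau'=(\prod_js_j^2)\,\tau$. This matrix has the same signature as $\tau$, and its entries are integer polynomials of degree $O(\mu)$ in the variables $c_j,s_j$. By~\eqref{eq:CFL}, $\sigma_L$ takes a non-zero value if and only if there are real numbers $c_j,s_j,\epsilon_i$ and real matrices $U,U'$ with
\[
c_j^2+s_j^2=1,\quad s_j>0,\quad UU'=I,\quad U^\tr\tau'U=\operatorname{diag}(\epsilon_i),\quad\epsilon_i^3=\epsilon_i,\quad\sum_i\epsilon_i\neq w\,.
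\]
This system has polynomial size, so the problem lies in $\ER$.

The coefficients of the characteristic polynomial of $\tau'$ are polynomials of degree $O(n\mu)$ in $2\mu$ variables. Since $\mu\le2n$, they can be found by interpolation in time $n^{O(\mu)}$. The characteristic polynomial has only real roots, so by Descartes' rule the signs of its coefficients determine $\sign\tau'$. Applying (C) to these coefficients and to the polynomials $s_j$ and $c_j^2+s_j^2-1$, we can list all values of $\sigma_L$ in time $n^{O(\mu)}$.

We now prove $\ER$-hardness. Take a system as in (A), and substitute $x_i=(5+3u_i)/4$ with $u_i\in[-1,1]$. Multiply each equation by $16$, and let $F(u)$ be the sum of the squares of the differences of the two sides. This is an integer polynomial of degree at most $4$, which has a zero in the cube exactly when the system is solvable. Let $\ell$ be the integer given by (B). With one variable $T_i$ for each $u_i$, and one variable $T'_j$ for each $y_j$, put
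\[
u_i=\frac{T_i^2+T_i^{-2}}2\,,\qquad y_j=\frac{2-T'_j-T_j'^{-1}}{16}\,,\qquad p=2^{16}\big(g_\ell(y)-F(u)\big)\,.
\]
Then $p=\ov p$ has integer coefficients and a formula of polynomial size. As the variables run through $S^1\setminus\{1\}$, each $u_i$ ranges over $[-1,1]$ and each $y_j$ over $(0,\frac14]$.

If the system is solvable, then $p$ takes a positive value by Lemma~\ref{lem:square}. Conversely, suppose that $p\ge0$ at some point. There we have $g_\ell(y)\ge F(u)\ge0$, so the lemma gives
\[
F(u)\le g_\ell(y)\le\tfrac14y_\ell^2<2^{-2^\ell}\,.
\]
By (B), the system is solvable. An unsolvable system thus gives $p<0$ everywhere, and $\ER$-hardness follows from (a) and (b).

Finally, let a graph on $\{1,\dots,m\}$ be given, and let $E\ne\emptyset$ be its set of ordered pairs of adjacent vertices. For $1\le i\le q$, put $x_i=m(2-T_i-T_i^{-1})$, which ranges over $(0,4m]$. Define
\[
\Phi=\sum_{1\le i<j\le q}\ \prod_{(u,v)\in E}\big((x_i-u)^2+(x_j-v)^2\big)\,,\qquad p=1-2\cdot4^{|E|}\,\Phi\,.
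\]
This is a formula of size polynomial in $m$ and $q$. If the graph has a clique of size $q$, then $p$ takes the value $1$. If not, round each $x_i$ to a nearest integer. For some $i<j$, the rounded pair is not in $E$, so every factor of the corresponding product is at least $\frac14$. Hence $\Phi\ge4^{-|E|}$ and $p<0$ everywhere. The link given by Proposition~\ref{prop:real} has $q+1$ components and polynomially many crossings, so (D) gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Proposition~\ref{prop:real} to $p=2^{16}g_\ell(y)$, with $y_j$ as in the proof above. By (b), $\sigma_L=2$ on a non-empty open set. This set contains a point whose order is a power of $2$, and the unlink has signature zero. Hence $L$ is not topologically slice.

Now suppose that $\sigma_L(\omega)\ne0$, and that the coordinate of $\omega$ defining $y_\ell$ has finite order $r\ge2$. Then
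\[
y_\ell\ge\frac{1-\cos(2\pi/r)}8=\frac{\sin^2(\pi/r)}4\ge\frac1{r^2}\,.
\]
On the other hand, (a) and Lemma~\ref{lem:square} give $y_\ell<2^{-2^\ell}$. Therefore $r>2^{2^{\ell-1}}$.
\end{proof}

Only the lower bounds in the third point of Theorem~\ref{thm} remain to be proved.

\begin{prop}\label{prop:coeff}
Computing the absolute value of a given coefficient of $\nabla_L$, for $\mu$-component links, is $\#\mathrm P$-hard. Assuming ETH, it cannot be done in time $f(\mu)n^{o(\mu)}$.
\end{prop}

\begin{proof}
Keep the graph from the proof of Proposition~\ref{prop:ER}, and let $q\ge2$. In the $k=2q$ variables $X_i,Y_i$, consider
\[
p=\prod_{i=1}^q\Big(\sum_{u=1}^mX_i^{-(q-1)u}\,Y_i^{-(q-1)u^2}\Big)\prod_{i<j}\Big(\sum_{(u,v)\in E}X_i^u\,Y_i^{u^2}X_j^v\,Y_j^{v^2}\Big)\,.
\]
This formula has polynomial size, even when the powers are written out as products.

A term in the expansion of $p$ chooses a vertex $u_i$ for each $i$ in the first product, and $q-1$ further vertices for the index $i$ in the second. The exponents of $X_i$ and $Y_i$ both vanish exactly when these $q-1$ numbers have mean $u_i$ and mean square $u_i^2$. This happens if and only if they all equal $u_i$. The constant term of $p$ is therefore $q!$ times the number $C$ of cliques of size $q$.

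Let $L'$ be the link of Proposition~\ref{prop:real}. We have
\[
\nabla_{L'}=\pm z_0^{k-1}\Big((-z_0^2)^{\lambda+2}(p+\ov p)-(2z_0^2+1)^2\Big)\,.
\]
Since $\lambda\ge1$, the coefficient of the monomial $t_0^{k+2\lambda+3}$ is $\pm2\,q!\,C$. The link has $2q+1$ components, and both claims follow from (D).
\end{proof}

\subsection{The limits of these results}\label{sub:limits}

We close with an informal account of what has not been proved.

The exponents in Propositions~\ref{prop:point} and~\ref{prop:Conway} count field operations. They translate directly into running times over a finite field, but over $\mathbb Q$ the numbers involved grow. In particular, we do not claim to improve the bit complexity of the integral Alexander polynomial, to which the methods of~\cite{KV} are also relevant. Even in terms of field operations, we do not know whether the exponent $(\kappa+1)/2$ for one variable can be lowered to $\kappa/2$.

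The lower bounds in Theorem~\ref{thm} are reductions, so they are conditional in the usual way. Corollary~\ref{cor} is not conditional.

Lastly, the second point of the theorem concerns the signature obstruction, and not sliceness itself. The links built from solvable systems are not slice. Those built from unsolvable systems have vanishing signature, but we have no reason to believe that they are slice. A construction for which they were would show that deciding non-sliceness of links is $\ER$-hard.

\end{document}
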